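# Infill Identifiability of the Deformation of a Stationary Gaussian Random Field Without Isotropy

Claude

*Autonomous unpublished manuscript*

## Abstract

A standard way to model a nonstationary field is to deform the coordinates of a stationary one. When the stationary field is anisotropic and its covariance is unknown, it has remained open whether one realization on a bounded domain determines a general deformation in two or more dimensions. We answer this question for Hölder continuous Gaussian fields that are not determined by their germ at a point. The fields may have any smoothness, and the deformation need only be continuous and injective. Two deformations that cannot be distinguished must differ locally by a triangular system of rigid motions. They must differ by an affine map whenever the spectral measure is comparable to an isotropic one. Under two-sided power bounds on the spectral density, and for sufficiently smooth deformations, we give a strongly consistent estimator based on local differences. For planar fields with unequal smoothness along the two axes, we find a sharp threshold. The deformation is identifiable up to affine maps when the ratio of the smoothnesses is at most three, and smooth shears become invisible beyond that value.

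## 1 Introduction

Suppose that we observe one realization of $Y=Z\circ\phi$, where $Z$ is a stationary Gaussian random field (GRF) and $\phi$ is an unknown deformation. Such models are used for nonstationary spatial data [15, 8], and for recovering the shape of a surface from an image of its texture [4]. An affine change of coordinates can always be absorbed into the covariance of $Z$. The basic question is therefore: *if the covariance is unknown and need not be isotropic, does one realization on a bounded domain determine $\phi$ up to an affine map?*

We approach this question through an idea of Datta and Stein [5]. They estimate a regression slope between two GRFs from local differences, which retain only the irregular part of the covariance. This succeeds even when the regressor is smoother than the noise, provided there are enough differences. A Hilbert–Schmidt bound on Paley–Wiener spaces then shows where estimation becomes impossible. Warping appears in their work only as a nuisance. Here it is the parameter of interest.

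We first prove a general identifiability theorem. To allow deformations that are not differentiable, we replace a local difference by the residual of $Z(y)$ given the germ of $Z$ at a nearby point $x$. This residual is defined for fields of every smoothness, and it is unaffected by a continuous change of coordinates. Its variance determines the deformation up to a small, explicit class of maps, which are affine when the field is comparably smooth in all directions.

We then construct an estimator from gridded data. It requires no isotropy, no self-similar limit at small scales and no smoothness of the spectral density.

Finally, we show that a condition on the anisotropy is unavoidable. In the plane, the only possible obstruction is a shear. Detecting it is a regression problem of the type studied in [5], and this leads to the threshold of three.

## 2 Setup and related work

Let $\mathcal D\subset\mathbb R^d$ be bounded, open and connected, and let

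$$Y(x)=Z(\phi(x)),\qquad x\in\mathcal D. \tag{1}$$

Here $Z$ is a zero-mean stationary GRF with spectral measure $F$, and $\phi:\mathcal D\to\mathbb R^d$ is continuous and injective. We call such a map a *deformation*. By invariance of domain, it is a homeomorphism onto an open set.

Model (1) is due to Sampson and Guttorp [15], who estimate $\phi$ from replicates. Perrin and Senoussi [14] study uniqueness of $\phi$ when the covariance of $Y$ is given. One realization on a bounded domain does not determine that covariance, so their results do not answer our question.

The closest work is that of Clerc and Mallat [4], who pose the single-realization problem for stationary $Z$ and prove consistency on the line. Anderes and Stein [2] point out that the planar case is left unresolved there. Guyon and Perrin [9] obtain planar consistency for non-isotropic fields, but only for a restricted class of deformations. Anderes and Chatterjee [1] treat general smooth planar deformations, assuming that $Z$ is isotropic and nondifferentiable, with a power-law expansion of the covariance at zero. Fournier [6] also assumes isotropy, and works with excursion sets.

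Under isotropy, the local variogram of $Y$ is a function of the Riemannian metric $D\phi^TD\phi$. Without isotropy, its shape is an unknown function that may change with the scale. To our knowledge, neither identifiability nor consistency has been established for general deformations in this setting when $d\ge2$.

## 3 Sufficient conditions for identifiability

### 3.1 Notation

We write $a\lesssim b$ if $a\le Cb$ for a constant $C$, and $a\asymp b$ if also $b\lesssim a$. The order $\preceq$ is that of positive semidefinite matrices. We put $\langle\omega\rangle=1+|\omega|$ and $v^{\otimes2}=vv^T$, and write $|E|$ for the Lebesgue measure of a set $E$. For two fields on the same set, $Y\equiv Y'$ means that their laws are equivalent. Gaussian laws that are not equivalent are orthogonal.

### 3.2 Identifiability for general stationary fields

Let $H(U)$ be the mean-square closed span of $\{Z(y):y\in U\}$. Define the *germ space* at $x$ and the residual standard deviation by

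$$G_x=\bigcap_{r>0}H(\{y:|y-x|<r\}),\qquad \rho(h)=\operatorname{dist}\{Z(h),G_0\}.$$

The space $G_x$ contains $Z(x)$ and all mean-square derivatives that exist at $x$. Thus $\rho$ is an intrinsic measure of the irregular part of the field.

**Assumption 1.** There are $C,\epsilon,\delta>0$ such that, for $0<|h|\le\delta$,
$$E\{Z(h)-Z(0)\}^2\le C|h|^{2\epsilon}\qquad\text{and}\qquad\rho(h)>0 .$$

The second requirement excludes analytic fields. The following lemma shows that it is otherwise mild.

**Lemma 1.** *If $F(d\omega)\ge c\exp(-|\omega|^\theta)\,d\omega$ for some $c>0$ and $0<\theta<1$, then $\rho(h)>0$ for all $h\neq0$.*

We say that $\phi$ is *identifiable* if $Z\circ\phi\equiv Z'\circ\psi$ on $\mathcal D$ implies that $\psi\circ\phi^{-1}$ is affine. Here $\psi$ ranges over all deformations, and $Z'$ over all fields satisfying Assumption 1.

For a decomposition $\mathbb R^d=\mathbb R^{d_1}\times\dots\times\mathbb R^{d_k}$, a *moving frame* is a map

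$$(x_1,\dots,x_k)\mapsto(R_1x_1+b_1,\dots,R_kx_k+b_k),$$

where the orthogonal matrix $R_j$ and the vector $b_j$ are continuous functions of $x_{j+1},\dots,x_k$ only.

**Theorem 1.** *Let $Z$ and $Z'$ satisfy Assumption 1, and let $\phi,\psi$ be deformations with $Z\circ\phi\equiv Z'\circ\psi$ on $\mathcal D$. Put $\chi=\psi\circ\phi^{-1}$.*

*(a) There is $c>0$ such that $|\chi(E)|=c|E|$ for all Borel sets $E\subset\phi(\mathcal D)$.*

*(b) Near each point, $\chi$ is a moving frame in suitable affine coordinates on the source and the target. In particular, $\chi$ is affine if $d=1$. If $d=2$, it is locally of the form $(x,t)\mapsto(x+b(t),t)$ in such coordinates.*

*(c) If $\rho(h)\asymp\rho(h')$ uniformly over $|h|=|h'|\le\delta$, then $\chi$ is affine. This condition holds whenever $C^{-1}F_0\le F\le CF_0$ for a rotation-invariant measure $F_0$.*

All proofs are given in the Supplementary materials. Parts (a) and (b) place no restriction on the anisotropy. Part (c) restricts only the true field $Z$, and not the competing field $Z'$.

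### 3.3 A consistent estimator

Suppose that $Y$ is observed on $m^{-1}\mathbb Z^d\cap\mathcal D$. Fix an integer $p\geq 1$ and a point $x_0\in\mathcal D$. Put $j=\lfloor\sqrt m\rfloor$, $\ell=j/m$ and $U=\log m$.

Let $N(x)$ consist of the points of $\ell\mathbb Z^d\cap\mathcal D$ that are farther than $pU\ell$ from $\partial\mathcal D$ and within $\sqrt\ell$ of the point of $m^{-1}\mathbb Z^d$ nearest to $x$. Write $\Delta_v^p$ for the $p$th forward difference with step $v$. For $u\in j^{-1}\mathbb Z^d$ with $|u|\le U$, define

$$\hat\gamma(x,u)=\frac1{\#N(x)}\sum_{y\in N(x)}\{\Delta^p_{\ell u}Y(y)\}^2,\qquad \hat w(x,u)=\Big(1-\frac{\hat\gamma(x,u)}{\hat\gamma(x_0,e_1)}\Big)_+,$$

$$\hat g(x)=\bigg(\frac{\sum_u\hat w(x,u)\,uu^T}{\sum_u\hat w(x,u)}\bigg)^{-1}.$$

Set $\hat g(x)=I$ if this is undefined. Enumerate the polynomial maps $\psi:\mathbb R^d\to\mathbb R^d$ with rational coefficients. Let $\hat\phi_m$ be the first for which $\sup_{\mathcal D}\|D\psi^TD\psi-\hat g\|$ is within $1/m$ of its infimum.

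**Theorem 2.** *Let $\mathcal D$ be a Lipschitz domain, and let $Z$ have spectral density $f(\omega)\asymp\langle\omega\rangle^{-2\nu-d}$ with $0<\nu<p$. Let $\phi$ be a $C^\alpha$ diffeomorphism of a neighborhood of $\overline{\mathcal D}$ onto its image, with $\alpha>\max(\nu,1)$. Then there is $\theta>0$ such that, almost surely,*

$$\sup_{x\in\mathcal D}|\hat\phi_m(x)-A_m\phi(x)|=O(m^{-\theta})$$

*for affine maps $A_m$ whose linear parts and their inverses are bounded.*

The estimator uses only an upper bound on $\nu$. The weights $\hat w(x,\cdot)$ may have any shape, and need not converge. What matters is that their second moments transform correctly under linear maps, so that $\hat g$ is close to a flat Riemannian metric. This device is adapted from the Binet–Legendre metric of Finsler geometry [13].

## 4 A sharp condition in the plane

We now write points as $(x,t)$ and frequencies as $(\xi,\tau)$.

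**Assumption 2.** The field $Z$ on $\mathbb R^2$ has spectral density $f\asymp W^{-\kappa}$, where $W(\xi,\tau)=1+|\xi|^a+|\tau|$, $a>0$ and $\kappa>1+1/a$.

The smoothness index of $Z$ along the $x$-axis is then $a$ times that along the $t$-axis. Exchanging the axes replaces $(a,\kappa)$ by $(1/a,a\kappa)$. Assumption 2 implies Assumption 1, by Lemma 1 and because $F$ has a finite moment of positive order.

**Theorem 3.** *Let $Z$ satisfy Assumption 2.*

*(a) If $1/3\le a\le3$, every deformation is identifiable.*

*(b) If $a>3$ and $|\partial_\tau f|\lesssim f/W$, then $Z(x+\beta(t),t)\equiv Z(x,t)$ on every bounded set, for every $\beta\in C^\infty(\mathbb R)$.*

In case (b), no estimator is consistent up to affine maps, even if the covariance is known and the whole field is observed on $\mathcal D$.

The following heuristic, which is not used in the proof, explains the threshold. At spatial frequency $K$, the field decorrelates over times of order $K^{-a}$. A shear adds $\beta'(t)$ times a spatial difference to each temporal difference, so $\beta'$ acts as a regression slope. The regressor is smaller than the noise by the factor $K^{1-a}$, and there are about $K^{1+a}$ independent differences. The information at this scale is therefore of order $K^{3-a}$.

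For a constant drift in a linear parabolic equation, the same exponent follows from the criterion of Huebner and Rozovskii [10]. Part (a) assumes no such equation, and allows the alternative to have both an arbitrary continuous deformation and a different covariance.

## 5 Theory for common covariance families

**Corollary 1.** *Let $w$ be any even measurable function bounded away from zero and infinity.*

*(a) If $f$ is $w$ times a Matérn spectral density of any smoothness, every deformation is identifiable, and Theorem 2 applies to the deformations covered there.*

*(b) If $f(\omega)=w(\omega)\exp(-|\omega|^\theta)$ with $0<\theta<1$, every deformation is identifiable.*

*(c) If $f(\xi,\tau)=\{(1+\xi^2)^a+\tau^2\}^{-\kappa/2}$ with $a\ge1$ and $\kappa>1+1/a$, all deformations are identifiable if and only if $a\le3$.*

Parts (a) and (b) follow from Lemma 1 and Theorems 1(c) and 2. Part (c) follows from Theorem 3.

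Part (a) includes finite sums of Matérn fields with different geometric anisotropies. Part (b) covers fields with infinitely differentiable paths. For $\kappa=2$, part (c) describes the stationary solution of $\partial_tZ+(1-\partial_x^2)^{a/2}Z=\text{white noise}$. Deformations are thus identifiable for the heat equation, but not for its fourth-order analogue.

## 6 Discussion

Isotropy is not needed to recover a deformation from one realization. Comparable smoothness in all directions is enough, and in the plane the smoothnesses may differ by a factor of up to three.

The results have limits. Theorems 1 and 3(a) establish orthogonality of laws, while an estimator is constructed only under the hypotheses of Theorem 2. We have not optimized its rate or studied its computation. For $d>2$, Theorem 1 restricts the form of an invisible deformation, but does not decide which moving frames are invisible for a given field. Analytic fields and measurement error are not treated.

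# Supplementary materials

## S1 Main proofs

We use the Feldman–Hájek theorem in the following form [11, Chapter III]. If two zero-mean Gaussian laws are equivalent, their covariance inner products define equivalent norms on the span of the coordinate variables. On the common completion $H$,

$$\langle u,v\rangle'=\langle u,v\rangle+\langle Tu,v\rangle \tag{S1}$$

for a Hilbert–Schmidt operator $T$.

### S1.1 Proof of Theorem 1

Put $\Omega=\phi(\mathcal D)$, so that $Z\equiv Z'\circ\chi$ on $\Omega$. Primed quantities refer to $Z'$. The first lemma uses compactness of $T$, as is done for kriging errors in [17].

**Lemma S1.** *Uniformly for $x$ in compact subsets of $\Omega$,*

$$\frac{\rho'(\chi(y)-\chi(x))}{\rho(y-x)}\to1\qquad\text{as }0<|y-x|\to0. \tag{S2}$$

*Proof.* Let $e_y\in H$ be the coordinate variable at $y$. The norms are equivalent and $\chi$ is a homeomorphism. Hence $G_x\subset H$ also represents the germ space of $Z'$ at $\chi(x)$. The distances from $e_y$ to $G_x$ in the two norms are therefore $\rho(y-x)$ and $\rho'(\chi(y)-\chi(x))$.

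Take $x_n\ne y_n$, both tending to $x\in\Omega$. Let $P_n$ be the orthogonal projection on $G_{x_n}$ for the first norm, and put
$$u_n=(e_{y_n}-P_ne_{y_n})/\rho(y_n-x_n).$$
These unit vectors eventually lie in $H(B)$ for each ball $B$ centered at $x$. Any weak limit point $u$ thus belongs to $G_x$.

Translations act as a strongly continuous unitary group on the Hilbert space of $Z$. The translate $u^{(n)}$ of $u$ by $x_n-x$ lies in $G_{x_n}$, so it is orthogonal to $u_n$. Along the subsequence,
$$\|u\|^2=\lim\langle u_n,u\rangle=\lim\langle u_n,u-u^{(n)}\rangle=0.$$
Hence $u_n\to0$ weakly, and $Tu_n\to0$. By (S1),

$$\frac{\rho'(\chi(y_n)-\chi(x_n))}{\rho(y_n-x_n)}\le\|u_n\|'=(1+\langle Tu_n,u_n\rangle)^{1/2}\to1.$$

Exchanging the fields gives the opposite inequality. ∎

The rest of the argument is deterministic. Call $\rho$ a *gauge* if it is continuous on $\{|h|\le\delta\}$, vanishes at zero, and satisfies $0<\rho(h)\le C|h|^\epsilon$ elsewhere on that ball. Assumption 1 makes $\rho$ and $\rho'$ gauges, and we take common constants for both. Fix $q>(d+2)/\epsilon$ and define

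$$k_r(h)=\{r+\rho(h)\}^{-q}1_{\{|h|\le\delta\}},\quad m_r=\int k_r,\quad M_r=\int hh^Tk_r(h)\,dh,\quad L_r=\operatorname{tr}M_r.$$

The mollification step below is borrowed from the theory of nonlocal Sobolev norms [3].

**Lemma S2.** *Let $\chi:\Omega\to\Omega'$ be a homeomorphism between open subsets of $\mathbb R^d$ that satisfies (S2) for two gauges. Let $S$ be a limit point of $M_r/L_r$ as $r\to0$, and let $V\neq\{0\}$ be its range.*

*(i) There is $c>0$ with $|\chi(E)|=c|E|$ for all Borel $E\subset\Omega$.*

*(ii) There are a subspace $V'$ with $\dim V'=\dim V$, and Euclidean norms on $V$ and $V'$, with the following property. For $x,y$ near any given point, $y-x\in V$ if and only if $\chi(y)-\chi(x)\in V'$, and these two vectors then have the same norm.*

*Proof.* We have $k_r\ge(2r)^{-q}$ on a ball of radius $(r/C)^{1/\epsilon}$, so $m_r,L_r\to\infty$. Outside any neighborhood of zero, $k_r$ is bounded uniformly in $r$. Thus the probability measures $k_r\,dh/m_r$ and $|h|^2k_r\,dh/L_r$ converge to the point mass at zero. The same holds for the primed quantities.

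*Step 1: volumes.* Put $\mu(E)=|\chi(E)|$. Fix a compact subset of $\Omega$ and a sufficiently small $\delta_1>0$. Uniformly for $x$ in that subset,

$$\int_{|y-x|\le\delta_1}k_r(y-x)\,\mu(dy)=m'_r\{1+o(1)\}, \tag{S3}$$

$$\int_{|y-x|\le\delta_1}k_r(y-x)\{\chi(y)-\chi(x)\}^{\otimes2}\mu(dy)=M'_r+o(L'_r). \tag{S4}$$

To see this, fix $\eta>0$. By (S2), there is $\delta_2\le\delta_1$ such that $k_r(y-x)/k'_r(\chi(y)-\chi(x))$ is within $\eta$ of one for all $r$ when $|y-x|\le\delta_2$. Replacing $\delta_1$ by $\delta_2$ changes each integral by $O(1)$. Now substitute $z=\chi(y)-\chi(x)$. The new region of integration contains a ball about zero whose radius does not depend on $x$. The integrals therefore equal $m'_r+O(\eta m'_r)+O(1)$ and $M'_r+O(\eta L'_r)+O(1)$. Since $\eta$ is arbitrary, (S3) and (S4) follow.

Divide (S3) by $m_r$ and integrate against a nonzero function $g\ge0$ in $C_c(\Omega)$. This gives
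$$(m'_r/m_r)\{1+o(1)\}\int g\,dx\to\int g\,d\mu\in(0,\infty).$$
Hence $m'_r/m_r$ has a limit $c\in(0,\infty)$, and $\mu$ is $c$ times Lebesgue measure. This proves (i).

*Step 2: a Lipschitz bound along $V$.* Pass to a sequence along which
$$M_r/L_r\to S,\qquad M'_r/L'_r\to S',\qquad L'_r/L_r\to\lambda\in[0,\infty].$$
Let $\chi_\eta$ be a mollification of $\chi$ with a nonnegative kernel. By (i), (S4) and Jensen's inequality,

$$\int_{|h|\le\delta_1}k_r(h)\{\chi_\eta(x+h)-\chi_\eta(x)\}^{\otimes2}dh\preceq c^{-1}M'_r+o(L'_r)I.$$

For fixed $\eta$, the left side is $D\chi_\eta(x)M_rD\chi_\eta(x)^T+o(L_r)$. If $\lambda<\infty$, we obtain

$$D\chi_\eta\,S\,D\chi_\eta^T\preceq S'':=(\lambda/c)S'. \tag{S5}$$

If $\lambda=0$, then $\chi_\eta$, and hence $\chi$, is constant on short segments parallel to $V$. This contradicts injectivity. The same argument for $\chi^{-1}$ excludes $\lambda=\infty$.

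Let $V'$ be the range of $S''$. Give $V$ and $V'$ the norms whose unit balls are the images of the unit ball under $S^{1/2}$ and $(S'')^{1/2}$. Comparing support functions, (S5) says that $D\chi_\eta$ maps the first ball into the second. Integrate along segments and let $\eta\to0$. If $v\in V$ and $[x,x+v]\subset\Omega$, then $\chi(x+v)-\chi(x)$ lies in $V'$ and has norm at most that of $v$.

*Step 3: the reverse bound.* For $\chi^{-1}$, the constants $c$ and $\lambda$ become $1/c$ and $1/\lambda$. The analogue of (S5) thus holds with $S$ and $S''$ exchanged, for the same two norms. Take a convex neighborhood whose image lies in a ball inside $\Omega'$. There the two Lipschitz bounds give the equivalence and the equality of norms in (ii). Each of $V,V'$ has a ball that embeds isometrically in the other, so their dimensions agree. ∎

**Proof of Theorem 1.** Part (a) follows from Lemmas S1 and S2(i).

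For (b), we show by induction on $d$ that every map as in Lemma S2 is locally a moving frame in suitable affine coordinates. A distance-preserving map from a Euclidean ball into Euclidean space is affine. This settles the case $V=\mathbb R^d$, and in particular $d=1$.

Otherwise, choose complements of $V$ and $V'$, and orthonormal coordinates on $V$ and $V'$. By Lemma S2(ii), on a small product neighborhood,

$$\chi(v,z)=(R(z)v+b(z),\bar\chi(z)). \tag{S6}$$

Here $R(z)$ is orthogonal, $R$ and $b$ are continuous, and $\bar\chi$ is continuous and injective. For small $z$ in the complement of $V$, put
$$\bar\rho(z)=\min\{\rho(v+z):v\in V,\ |v|\le\delta/2\},$$
and define $\bar\rho'$ similarly. These are gauges, and the minimizing $v$ tends to zero with $z$.

Given nearby $z,z'$, take $x=(v_0,z)$ and $y=(v_0+v,z')$, where $v_0$ is fixed and $v$ is a minimizer for $z'-z$. By (S2),

$$\bar\rho'(\bar\chi(z')-\bar\chi(z))\le\rho'(\chi(y)-\chi(x))=\{1+o(1)\}\bar\rho(z'-z).$$

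Applying this to $\chi^{-1}$ gives the opposite inequality. Thus $\bar\chi$ satisfies (S2) in a lower dimension, and the induction is complete. If $d=2$ and $V$ is a line, then $R=\pm1$ is locally constant and $\bar\chi$ is locally affine, which gives the stated shear.

For (c), the hypothesis gives $k_r(h)\asymp k_r(Qh)$ uniformly over $Q\in O(d)$. Averaging over $Q$ yields $M_r\succeq c_1L_rI$ for some $c_1>0$. Hence $V=\mathbb R^d$, and $\chi$ is locally affine. It is affine because $\Omega$ is connected.

Finally, comparable spectral measures give equivalent norms on linear combinations of field values. They therefore have the same germ spaces and comparable functions $\rho$. For a rotation-invariant measure, $\rho$ is radial. ∎

### S1.2 Proof of Theorem 3(a)

**Lemma S3.** *Let Assumption 2 hold with $a\le3$. Let $J,I$ be open intervals, and let $\beta$ be continuous and nonconstant on $I$. Then the laws of $Z(x,t)$ and $Z(x+\beta(t),t)$ on $J\times I$ are orthogonal.*

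*Proof.* Suppose that they are equivalent. Let $T$ be as in (S1), extended to the complexification of $H$.

Choose $t_*<t^*$ in $I$ with $\beta(t_*)\ne\beta(t^*)$. Choose a nonzero real $g\in C_c^\infty(J)$, and write $\hat g(\xi)=\int g(x)e^{-i\xi x}dx$. For a large integer $K$ and a constant $\Lambda$ to be fixed, put
$$n=\lceil\Lambda K^a\rceil,\qquad s=(t^*-t_*)/n,\qquad t_j=t_*+js,\qquad v=K^{a(1-\kappa)}.$$
For integers $K\le k<2K$ and $0\le j\le n$, define
$$\zeta_{kj}=\int g(x)e^{-ikx}e_{(x,t_j)}\,dx\in H.$$

*Step 1: the change in covariance.* Put $\Delta_j=\beta(t_{j+1})-\beta(t_j)$. The inner product of $\zeta_{k,j+1}$ and $\zeta_{kj}$ is $C_k(0)$ under the first law and $C_k(\Delta_j)$ under the second, where

$$C_k(\Delta)=\int e^{i\xi\Delta+i\tau s}\,d\pi_k,\qquad d\pi_k=|\hat g(k-\xi)|^2f(\xi,\tau)\,d\xi\,d\tau.$$

We have $\int f\,d\tau\asymp\langle\xi\rangle^{a(1-\kappa)}$, and $\hat g$ decays rapidly. So $\pi_k$ has total mass of order $v$, and $\int|\xi-k|\,d\pi_k\lesssim v$. Since $f\lesssim|\tau|^{-\kappa}$, the mass of $\{|\tau|>1/s\}$ is $O(\Lambda^{1-\kappa}v)$. Fixing $\Lambda$ large, we obtain

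$$|C_k(0)|\gtrsim v,\qquad C_k(\Delta)=e^{ik\Delta}C_k(0)+O(v|\Delta|).$$

For $|\Delta|\le1$,
$$\sum_{k=K}^{2K-1}|e^{ik\Delta}-1|^2\gtrsim K\min(1,K^2\Delta^2).$$
This holds term by term when $K|\Delta|\le3$. When $K|\Delta|>3$, the sum is at least $2K-2/|\sin(\Delta/2)|\ge K/2$.

Since $\max_j|\Delta_j|\to0$, we have $\Delta_j^2=o\{\min(1,K^2\Delta_j^2)\}$ uniformly in $j$. For large $K$, therefore,

$$v^{-2}\sum_{k,j}|C_k(\Delta_j)-C_k(0)|^2\gtrsim K\sum_j\min(1,K^2\Delta_j^2)\gtrsim\min(K,K^{3-a})\ge1. \tag{S7}$$

For the second inequality, either some $K|\Delta_j|\ge1$, or we apply Cauchy–Schwarz to $\sum_j\Delta_j=\beta(t^*)-\beta(t_*)$.

*Step 2: the Hilbert–Schmidt bound.* Define $\mathcal J_Kc=v^{-1/2}\sum_{k,j}c_{kj}\zeta_{kj}$. By (S1), the left side of (S7) is at most $\|\mathcal J_K^*T\mathcal J_K\|_{HS}^2$.

We claim that the operators $\mathcal J_K$ are uniformly bounded. With $A_j(\xi)=\sum_kc_{kj}\hat g(k-\xi)$,

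$$\|\mathcal J_Kc\|^2=v^{-1}\iint\Big|\sum_jA_j(\xi)e^{i\tau t_j}\Big|^2f(\xi,\tau)\,d\tau\,d\xi.$$

The squared modulus has period $2\pi/s\asymp K^a$ in $\tau$, with mean $\sum_j|A_j(\xi)|^2$. Bounding $f$ on each period and summing, the inner integral is at most a constant times

$$K^a\{\langle\xi\rangle^{-a\kappa}+K^{-a\kappa}\}\sum_j|A_j(\xi)|^2.$$

For $|\xi|\ge K/2$, the prefactor is $O(v)$, and Plancherel's theorem gives $\int|A_j|^2\lesssim\sum_k|c_{kj}|^2$. For $|\xi|<K/2$, we have $|A_j(\xi)|^2\lesssim K^{-N}\sum_k|c_{kj}|^2$ for every $N$. This proves the claim.

Identify $H$ with a subspace of $L^2(f)$. The inner product of $\zeta_{kj}$ with a fixed compactly supported element of $L^2(f)$ is $O(K^{-N})$ for every $N$. Such elements are dense, so $\mathcal J_K^*\to0$ strongly. Since $T$ is Hilbert–Schmidt, $\|\mathcal J_K^*T\|_{HS}\to0$. This contradicts (S7). ∎

**Proof of Theorem 3(a).** Suppose that $Z\equiv Z'\circ\chi$ on $\Omega$.

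The field with spectral density $W^{-\kappa}$ is invariant under reflection in each axis, so its matrices $M_r$ are diagonal. Its function $\rho$ is comparable to that of $Z$, and hence so are its matrices $M_r$ in the order $\preceq$. The space $V$ of Lemma S2 is therefore $\mathbb R^2$ or a coordinate axis.

In the first case, $\chi$ is affine. In the second, we may exchange the axes and assume that $V$ is the $x$-axis, because both $a$ and $1/a$ are at most three.

Translate a given point of $\Omega$ to the origin. By (S6), near that point $\chi(x,t)=A(x+b(t),t)$, where $A$ is invertible and affine and $b(0)=0$. The field $Z''=Z'\circ A$ is stationary, and
$$Z(x-b(t),t)\equiv Z''(x,t)$$
near the origin. Replace $t$ by $t+s$ for small $s$, and use stationarity of both fields. On a fixed smaller neighborhood,
$$Z(x-b(t+s),t)\equiv Z''(x,t)\equiv Z(x-b(t),t).$$
Thus $Z(x+b(t)-b(t+s),t)\equiv Z(x,t)$ on a fixed rectangle about the origin.

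By Lemma S3, $b(t+s)-b(t)$ does not depend on $t$, so it equals $b(s)$. A continuous local solution of this equation is linear. Hence $\chi$ is locally affine, and therefore affine. ∎

### S1.3 Proof of Theorem 3(b)

The localization step below is a Paley–Wiener argument in the manner of [16, 5].

As the observation set is bounded, we may take $\beta\in C_c^\infty(\mathbb R)$. Write $\beta(t)=\int e^{i\sigma t}\tilde\beta(\sigma)d\sigma$. Fix finitely many distinct sites in the set. Let $\Sigma_\theta$ be the covariance matrix of $Z(x+\theta\beta(t),t)$ at these sites, for $0\le\theta\le1$. We show that

$$\|\Sigma_\theta^{-1/2}\dot\Sigma_\theta\Sigma_\theta^{-1/2}\|_{HS}\le C, \tag{S8}$$

where $C$ does not depend on $\theta$ or on the sites.

Denote the sheared sites by $(x_j,t_j)$, and the covariance function of $Z$ by $\Gamma$. For $t\ne0$, integration by parts gives
$$\Big|\int e^{i\tau t}f\,d\tau\Big|\lesssim|t|^{-1}\langle\xi\rangle^{-a\kappa}.$$
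Since $a\kappa>2$, the derivative $\partial_x\Gamma(x,t)$ exists for $t\neq0$. It is the limit as $R\to\infty$ of the same derivative with $f$ truncated to $|\xi|\le R$. We have
$$(\dot\Sigma_\theta)_{jk}=\{\beta(t_j)-\beta(t_k)\}\,\partial_x\Gamma(x_j-x_k,t_j-t_k),$$
with value zero when $t_j=t_k$.

Define
$$(\mathcal Jc)(\xi,\tau)=f(\xi,\tau)^{1/2}\sum_jc_je^{-i\xi x_j-i\tau t_j}.$$
Then $\mathcal J^*\mathcal J=\Sigma_\theta$, so $\mathcal J\Sigma_\theta^{-1/2}$ is an isometry into $L^2(\mathbb R^2)$. Inserting the Fourier representation of $\beta$ gives $\dot\Sigma_\theta=\lim_{R\to\infty}\mathcal J^*\mathcal T_R\mathcal J$. For each $|\xi|\le R$, the operator $\mathcal T_R$ acts in $\tau$ with kernel

$$\mathcal T(\xi;\tau,\tau')=i\xi\,\tilde\beta(\tau-\tau')\,\frac{f(\xi,\tau')-f(\xi,\tau)}{\{f(\xi,\tau)f(\xi,\tau')\}^{1/2}},$$

and it vanishes for $|\xi|>R$.

The ratio of $W(\xi,\tau)$ and $W(\xi,\tau')$, in either order, is at most $\langle\tau-\tau'\rangle$. The bound on $\partial_\tau f$ and the rapid decay of $\tilde\beta$ therefore give
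$$|\mathcal T(\xi;\tau,\tau')|\lesssim|\xi|\,W(\xi,\tau)^{-1}\langle\tau-\tau'\rangle^{-2}.$$
Because $a>3$,

$$\iiint|\mathcal T|^2\,d\xi\,d\tau\,d\tau'\lesssim\iint\frac{\xi^2}{W^2}\,d\tau\,d\xi\lesssim\int\frac{\xi^2}{1+|\xi|^a}\,d\xi<\infty. \tag{S9}$$

All the $x_j$ lie in a fixed bounded interval. Choose a Schwartz function $g$ with $\int g(\eta)e^{i\eta x}d\eta=1$ on that interval. Then $\mathcal J=\mathcal B\mathcal J$, where $\mathcal B$ acts in $\xi$ with kernel

$$\mathcal B(\xi,\xi';\tau)=g(\xi-\xi')\{f(\xi,\tau)/f(\xi',\tau)\}^{1/2}.$$

Since $W(\xi',\tau)\lesssim\langle\xi-\xi'\rangle^aW(\xi,\tau)$, this kernel is $O(\langle\xi-\xi'\rangle^{-2})$. The operator $\mathcal T_R\mathcal B$ has kernel $1_{\{|\xi|\le R\}}\mathcal T(\xi;\tau,\tau')\mathcal B(\xi,\xi';\tau')$. By (S9), its Hilbert–Schmidt norm is bounded uniformly in $R$. Compressing by the isometry $\mathcal J\Sigma_\theta^{-1/2}$ and letting $R\to\infty$ proves (S8).

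The Fisher information for $\theta$ is half the square of the left side of (S8). Integrating the score shows that the total variation distance between the laws at $\theta$ and $\theta'$ is at most $C|\theta-\theta'|$. This holds for every finite set of sites, and hence for the laws of the entire fields.

For close $\theta$ and $\theta'$, these laws are thus not orthogonal, so they are equivalent. Finitely many such steps connect $\theta=0$ to $\theta=1$. ∎

## S2 Remaining proofs

### S2.1 Proof of Theorem 2

Put $\sigma=\min(\alpha,p)>\nu$. The symbol $\theta$ denotes a positive exponent that may decrease from line to line, which lets us absorb powers of $U=\log m$. Define

$$\gamma_\ell(z)=\ell^{-2\nu}\int|e^{i\ell\omega\cdot z}-1|^{2p}f(\omega)\,d\omega.$$

Since $p>\nu$, we have $\gamma_\ell(z)\asymp|z|^{2\nu}$ for $\ell|z|\le1$.

*Step 1: the mean.* Suppose that two functions $A,A'$ satisfy

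$$|A|+|A'|\lesssim\min(1,U\ell\langle\omega\rangle)^\sigma,\qquad|A-A'|\lesssim\varepsilon\ell\langle\omega\rangle.$$

Choose $\theta<\min(\nu,1)$ so small that $\theta+\sigma(1-\theta)>\nu$. Take the geometric mean of the two bounds on $|A-A'|$, with weights $1-\theta$ and $\theta$. Integration gives

$$\ell^{-2\nu}\int|A-A'|^2f\lesssim\varepsilon^{2\theta}U^{2\nu}. \tag{S10}$$

With $U$ replaced by a constant, this shows that $\gamma_\ell$ is Hölder continuous on bounded sets, uniformly in $\ell$.

For $y\in N(x)$, the variance of $\Delta^p_{\ell u}Y(y)$ is $\int|A|^2f$, where
$$A(\omega)=e^{-i\omega\cdot\phi(y)}\,\Delta^p_{\ell u}\big(e^{i\omega\cdot\phi}\big)(y).$$
The $C^\sigma$ norm of $e^{i\omega\cdot\phi}$ is $O(\langle\omega\rangle^\sigma)$, so $A$ satisfies the first bound above. So does $A'=(e^{i\ell\omega\cdot D\phi(x)u}-1)^p$.

All points involved lie within $O(\sqrt\ell)$ of $x$. Hölder continuity of $D\phi$ gives the second bound with $\varepsilon=U\ell^{\min(\alpha-1,1)/2}$. By (S10),

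$$\ell^{-2\nu}E\hat\gamma(x,u)=\gamma_\ell(D\phi(x)u)+O(\ell^\theta), \tag{S11}$$

uniformly in $x$ and $u$.

*Step 2: concentration.* The cone property of a Lipschitz domain gives $N:=\#N(x)\asymp\ell^{-d/2}$. Let $\Sigma$ be the covariance matrix of the $N$ differences. Write $\Sigma=\Sigma_1+\Sigma_2$, according to whether $|\omega|\le\eta/\ell$ or $|\omega|>\eta/\ell$, where $\ell\le\eta\le1$. The bound on $A$ gives

$$\operatorname{tr}\Sigma_1\lesssim NU^{2\sigma}\ell^{2\nu}\eta^{2\sigma-2\nu}.$$

For each $0\le k\le p$, the points $z_y=\phi(y+k\ell u)$, $y\in N(x)$, are separated by a constant multiple of $\ell$. For $R\ge1/\ell$, they therefore satisfy

$$\int_{|\omega|\le R}\Big|\sum_yc_ye^{i\omega\cdot z_y}\Big|^2d\omega\lesssim R^d\sum_y|c_y|^2.$$

This large sieve inequality follows by majorizing the indicator of the ball by $\exp(1-|\omega|^2/R^2)$ and bounding the row sums of the resulting matrix. Apply it on $\{\eta/\ell<|\omega|\le1/\ell\}$ and on the dyadic shells beyond. We obtain $\|\Sigma_2\|\lesssim\ell^{2\nu}\eta^{-2\nu-d}$. Hence

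$$\{\operatorname{var}\hat\gamma(x,u)\}^{1/2}=\frac{\sqrt2\,\|\Sigma\|_{HS}}N\lesssim\ell^{2\nu}\big(U^{2\sigma}\eta^{2\sigma-2\nu}+N^{-1/2}\eta^{-2\nu-d}\big).$$

Taking $\eta$ to be a small positive power of $\ell$ makes this $O(\ell^{2\nu+\theta})$.

For a polynomial of degree two in Gaussian variables, each $L^k$ norm is at most $C_k$ times the $L^2$ norm [12, Chapter 5]. There are only polynomially many pairs $(N(x),u)$, and $\ell\asymp m^{-1/2}$. Markov's inequality with a high moment, the Borel–Cantelli lemma and (S11) give, almost surely,

$$\sup_{x,u}\big|\ell^{-2\nu}\hat\gamma(x,u)-\gamma_\ell(D\phi(x)u)\big|=O(\ell^\theta). \tag{S12}$$

*Step 3: the metric.* For $\ell|z|\le1$, put
$$w_\ell(z)=\{1-\gamma_\ell(z)/\gamma_\ell(D\phi(x_0)e_1)\}_+,$$
and set $w_\ell=0$ elsewhere. For small $\ell$, these functions are uniformly Hölder continuous. They vanish outside a fixed ball and exceed $1/2$ on a smaller fixed ball about zero. Thus the matrices
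$$Q_\ell=\int zz^Tw_\ell(z)\,dz\Big/\int w_\ell(z)\,dz$$
and their inverses are bounded.

By (S12), $\hat w(x,u)=w_\ell(D\phi(x)u)+O(\ell^\theta)$. The sums defining $\hat g$ are Riemann sums with mesh $1/j\asymp\ell$. The substitution $z=D\phi(x)u$ gives

$$\hat g(x)^{-1}=D\phi(x)^{-1}Q_\ell D\phi(x)^{-T}+O(\ell^\theta).$$

With $\phi_\ell=Q_\ell^{-1/2}\phi$, we conclude that $\hat g=D\phi_\ell^TD\phi_\ell+O(\ell^\theta)$ uniformly on $\mathcal D$.

*Step 4: the deformation.* Polynomial maps with rational coefficients approximate $\phi_\ell$ in $C^1(\overline{\mathcal D})$. The definition of $\hat\phi_m$ therefore gives

$$D\hat\phi_m^TD\hat\phi_m=D\phi_\ell^TD\phi_\ell+O(\ell^\theta).$$

The map $v=\hat\phi_m\circ\phi_\ell^{-1}$ thus satisfies $Dv^TDv=I+O(\ell^\theta)$. Its Jacobian has constant sign on the connected set $\phi_\ell(\mathcal D)$. After a reflection if necessary, $\operatorname{dist}(Dv,SO(d))=O(\ell^\theta)$.

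The geometric rigidity theorem [7] states that, on a bounded connected Lipschitz domain, there is $R\in SO(d)$ with
$$\|Dv-R\|_{L^2}\le C\,\|\operatorname{dist}(Dv,SO(d))\|_{L^2}.$$
The constant is uniform over uniformly bi-Lipschitz images of a fixed domain, and the statement is trivial for $d=1$. It follows that
$$\|D\hat\phi_m-RD\phi_\ell\|_{L^2(\mathcal D)}=O(\ell^\theta)$$
for some $R\in O(d)$.

This difference is also bounded in $L^\infty$, so it is $O(\ell^\theta)$ in $L^{2d}$ after decreasing $\theta$. The Poincaré and Morrey inequalities now give $\hat\phi_m=RQ_\ell^{-1/2}\phi+b_m+O(\ell^\theta)$ uniformly on $\mathcal D$, for some vector $b_m$. ∎

### S2.2 Proof of Lemma 1

Fix $h\ne0$. Choose a compactly supported Gevrey function $g(y)=\int e^{i\omega\cdot y}\tilde g(\omega)d\omega$ that equals one at $h$, vanishes on a ball $B$ about zero, and satisfies $\int|\tilde g|^2e^{|\omega|^\theta}d\omega<\infty$. Such functions exist because $\theta<1$.

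For any points $y_j\in B$ and coefficients $c_j$, the Cauchy–Schwarz inequality gives

$$1=\Big|\int\Big(e^{i\omega\cdot h}-\sum_jc_je^{i\omega\cdot y_j}\Big)\tilde g(\omega)\,d\omega\Big|^2\le C\,E\Big|Z(h)-\sum_jc_jZ(y_j)\Big|^2.$$

Thus $Z(h)$ is at positive distance from $H(B)$, which contains $G_0$. ∎
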